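\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Separating chromatic numbers without choice:\\ a short proof\footnote{2020 AMS subject classification 03E15, 03E25, 03E35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Zapletal's theorems which separate, in ZF+DC, the chromatic numbers of certain hypergraphs on Polish groups and on $\power(\gw)$. One limit argument and one amalgamation argument cover all the cases.
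\end{abstract}

\section{Introduction}

This paper concerns the problem of deciding, in ZF+DC, whether a countable coloring of one Borel hypergraph yields a countable coloring of another. Zapletal \cite{transcendental} obtained four negative answers with the methods of geometric set theory \cite{geometric}. My purpose is to prove all four directly from textbook facts.

The first result is about groups. If $G$ is a Polish group, $\Delta(G)$ consists of the four-element subsets of $G$ which can be enumerated so that $g_0g_1^{-1}g_2g_3^{-1}=1$.

\begin{theorem}[{\cite[Theorem 1.1]{transcendental}}]
\label{grouptheorem}
For every $K_\gs$ Polish group $G$, the statement ``$\Delta(G)$ is countably chromatic and $\Delta(S_\infty)$ is not'' is consistent with ZF+DC, relative to an inaccessible cardinal.
\end{theorem}

The other three are about $\power(\gw)$. An $n$-element subset of $\power(\gw)$ belongs to $\Gamma_n$ if it partitions $\gw$ modulo finite. It belongs to $\Theta_n$ if its intersection is finite and its union is cofinite.

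\begin{theorem}[{\cite[Theorems 1.2--1.4]{transcendental}}]
\label{booleantheorem}
Each of the following is consistent with ZF+DC, relative to an inaccessible cardinal:
\begin{enumerate}
\item $\Gamma_3$ is countably chromatic and $\Gamma_4$ is not;
\item $\Gamma_4$ is countably chromatic, and neither $\Gamma_5$ nor $\Theta_4$ is.
\end{enumerate}
\end{theorem}

As in \cite{transcendental}, call a hypergraph of arity $n$ \emph{redundant} if every set of $n-1$ points lies in only countably many hyperedges. The hypergraphs $\Delta(G)$ and $\Gamma_n$ are $F_\gs$. They are redundant, since the last point of a hyperedge is determined up to finitely many choices in the first case and up to a finite modification in the second. Both theorems are therefore instances of the following statement, which is also implicit in \cite{transcendental}.

\begin{theorem}
\label{maintheorem}
Let $\Lambda$ be a redundant $F_\gs$ hypergraph of arity $n\in\{3,4\}$ on a $K_\gs$ Polish space $X$. The Solovay model derived from an inaccessible cardinal has a generic extension satisfying ZF+DC in which $\Lambda$ is countably chromatic, while $\Delta(S_\infty)$, $\Theta_4$ and $\Gamma_{n+1}$ are not.
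\end{theorem}

The plan of the proof is Zapletal's. One forces with countable partial colorings, passes to a total coloring in an intermediate model of CH, and amalgamates conditions attached to the vertices of a generic hyperedge. From \cite{transcendental} I also take the closed sets and their classes, the ``tight'' clause of the ordering, the reflection of paths in Proposition~\ref{independence}, and the configurations in Examples~\ref{gammaexample} and~\ref{thetaexample}. The simplification consists of three changes.

\begin{itemize}
\item The original proof builds separate posets in arities three and four. It characterizes compatibility in each, deduces a centeredness property, and then proves balance. In arity four this needs an additional ``slick'' clause in the ordering, which must be carried through every verification. Here there is one poset, without that clause, and Proposition~\ref{amalgamation} gives the lower bounds directly. The idea is to make the amalgam injective on the classes over every $n-2$ conditions taken together.
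\item The theory of transcendental extensions, with its product theorem and its two criteria for transcendence, is replaced by taking a cluster point of a single sequence (Proposition~\ref{limit}).
\item For $S_\infty$, the original uses a local form of the dense diagonal orbits of \cite{kr}. Here an identity between finite permutations suffices (Example~\ref{deltaexample}).
\end{itemize}

\noindent The abstract results of \cite{transcendental} on centered and transcendentally balanced posets are neither used nor reproved. Zapletal studied a related independence notion in \cite{noetherian}, and recently simplified the general theory of balanced forcing by axiomatizing the Solovay model \cite{reloaded}. The argument below needs neither version of that theory.

Section~\ref{pairsection} contains the limit argument, and Section~\ref{examplesection} checks its hypothesis for the three hypergraphs which are to remain uncolored. Section~\ref{posetsection} treats the coloring poset. Section~\ref{preservationsection} puts these together to prove Theorem~\ref{maintheorem}.

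Set theoretic notation is that of \cite{jech}. A \emph{coloring} of a hypergraph is a partial function which is not constant on any hyperedge contained in its domain. The hypergraph is \emph{countably chromatic} if it has a total coloring with countable range. It is $F_\gs$ if the tuples enumerating its hyperedges form an $F_\gs$ set. Polish spaces and their Borel subsets are reinterpreted in generic extensions through their codes, and $\power(\gw)$ is identified with $2^\gw$. Sections~\ref{pairsection}--\ref{posetsection} take place in ZFC.

\section{Pairs of extensions}
\label{pairsection}

Generic hyperedges will be built by concatenating finite pieces. A \emph{block} of length $l\in\gw$ is a binary string of length $l$ when the space under discussion is $2^\gw$, and a permutation of $l$ when it is $S_\infty$. For permutations, the concatenation $s\cat s'$ acts as $s$ on the first $|s|$ numbers and as a shifted copy of $s'$ on the next $|s'|$ numbers. The blocks, ordered by extension, form Cohen forcing on the space.

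Fix an infinite cardinal $\lambda$. Let $Q$ be the set of \emph{labeled blocks}, that is, pairs consisting of a block and a string in $\lambda^{<\gw}$ of the same length. Thus $Q$ is dense in the product of Cohen forcing and $\coll(\gw,\lambda)=\lambda^{<\gw}$.

\begin{definition}
A \emph{pattern system} is a set $T$ of $m$-tuples of labeled blocks, for a fixed $m\in\gw$, such that the entries of each tuple have a common length, every length occurs, and $T$ is closed under coordinatewise concatenation. For nonempty $b\subset m$ let $T_b=\{t\res b\colon t\in T\}$. Order $T_b$, and in particular $T=T_m$, by setting $r'\leq r$ if $r'=r\cat w$ for some $w\in T_b$.
\end{definition}

Every extension of $t\res b$ in $T_b$ has the form $(t\cat w)\res b$ with $w\in T$. Consequently, if $H\subset T$ is a generic filter, the restrictions of its elements to $b$ generate a generic filter $H_b\subset T_b$. In this way $T_b$-names are regarded as $T$-names.

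\begin{definition}
Let $b,c\subset m$ be disjoint and nonempty. Say that $b$ \emph{escapes} $c$ if for every $l$ there is $r_l\in T_b$ with the following property: for each $t\in T$ of length $l$, some $t'\in T$ satisfies $t'\res b=r_l$ and $t'\res c\leq t\res c$.
\end{definition}

\noindent The point is that $r_l$ depends only on the length of $t$.

\begin{proposition}
\label{limit}
In a transitive model $M$ of ZFC, let $T$ be a pattern system in which $b$ escapes $c$, and let $F$ be a $K_\gs$ subset of a product of two Polish spaces. Let $H\subset T$ be generic over $M$. If $u\in M[H_b]$, $v\in M[H_c]$ and $(u,v)\in F$, then $(u^*,v)\in F$ for some $u^*\in M$.
\end{proposition}

\begin{proof}
Passing to one of countably many pieces, assume that $F$ is compact. Let $K$ be its projection to the first factor, with a compatible metric $d$. Choose a $T_b$-name $\dot u$ for $u$ which is forced to be in $K$, a $T_c$-name $\dot v$ for $v$, and a condition $t\in H$ forcing $(\dot u,\dot v)\in F$. In $M$, choose for each $l\geq1$ a point $u_l\in K$ and a pattern $w_l\in T$ such that
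\[
(t\res b)\cat r_l\cat(w_l\res b)\Vdash_{T_b} d(\dot u,u_l)<1/l,
\]
and let $u^*$ be a cluster point of the sequence of the points $u_l$.

Suppose that $(u^*,v)\notin F$. There are a ball $O$ around $u^*$ and a neighborhood $O'$ of $v$, both coded in $M$, such that $O\times O'$ misses $F$. There is also a condition $t\cat t_1\in H$ whose restriction to $c$ forces $\dot v\in O'$. Pick $l$ greater than the length of $t_1$ such that $d(u_l,u^*)+1/l$ is less than the radius of $O$. Extend $t_1$ to length $l$ and use the escape property to get $t_2\in T$ with $t_2\res b=r_l$ and $t_2\res c\leq t_1\res c$. Then $t\cat t_2\cat w_l$ forces $(\dot u,\dot v)\in O\times O'$, contrary to the choice of $t$.
\end{proof}

\section{Examples}
\label{examplesection}

Each of the three hypergraphs has a natural pattern system. It consists of all tuples of labeled blocks of a common length whose blocks satisfy the condition stated below. The labels are unconstrained, so they can be ignored when checking the escape property: keep the labels of $t$ on $c$, and use the label $0$ everywhere else.

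\begin{example}
\label{gammaexample}
For $\Gamma_m$, require that exactly one of the $m$ binary strings has the value $1$ at each position. Then $b$ escapes $c$ whenever $b\cup c\neq m$.
\end{example}

\begin{proof}
Fix $j\notin b\cup c$. Obtain $t'$ from $t$ by moving all the $1$'s of the strings indexed by $b$ to the $j$-th string. Then $t'\res b$ consists of zero strings of length $l$.
\end{proof}

\begin{example}
\label{thetaexample}
For $\Theta_4$, require that there is no position at which all four binary strings agree. Then $b$ escapes $c$ whenever $|b|,|c|\leq2$.
\end{example}

\begin{proof}
Fix distinct $i,j\notin c$ with $b\subset\{i,j\}$. Obtain $t'$ from $t$ by making the $i$-th string constantly $0$ and the $j$-th string constantly $1$.
\end{proof}

\begin{example}
\label{deltaexample}
For $\Delta(S_\infty)$, require that the four permutations satisfy $t_0t_1^{-1}t_2t_3^{-1}=1$. Then in each of the following pairs, either set escapes the other: $\{0\}$ and $\{2\}$; $\{1\}$ and $\{3\}$; $\{0,2\}$ and $\{1,3\}$.
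\end{example}

\begin{proof}
Every quadruple $(\gamma,\gamma,\delta,\delta)$ is a solution. Taking $\gamma$ or $\delta$ to be the identity settles the first two pairs. These solutions also show that $T_{\{1,3\}}$ contains all pairs of equal length.

Let $\rho$ be the permutation of $2l$ which exchanges $k$ and $l+k$ for all $k<l$. Conjugation by $\rho$ swaps two blocks of length $l$, so for all permutations $\alpha,\beta$ of $l$,
\[
\rho\,(\alpha\cat\beta^{-1})^{-1}\rho=\beta\cat\alpha^{-1}.
\]
Given $t$ with $t_1=\alpha$ and $t_3=\beta$, put $t'=(\rho,\ \alpha\cat\beta^{-1},\ \rho,\ \beta\cat\alpha^{-1})$. This is a solution, and it shows that $\{0,2\}$ escapes $\{1,3\}$ with $r_l=(\rho,\rho)$. The converse follows because $(t_1,t_0,t_3,t_2)$ is a solution whenever $(t_0,t_1,t_2,t_3)$ is.
\end{proof}

\begin{proposition}
\label{hyperedge}
In each of the three examples, $T_{\{i\}}=Q$ for all $i$. If $H\subset T$ is generic, $x_i$ is the union of the blocks in $H_{\{i\}}$, and $s$ is any block, then the points $s\cat x_i$ are distinct and form a hyperedge.
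\end{proposition}

\begin{proof}
A binary string can be completed to a pattern by its complement and zero strings, and a permutation by three copies of itself. Hence $T_{\{i\}}=Q$.

For any $i\neq j$, some pattern has different blocks at $i$ and $j$. For strings this is clear; for permutations use $(\gamma,\gamma,1,1)$ or $(\gamma,1,1,\gamma)$ with $\gamma\neq1$. By genericity the points are distinct. In the first two examples, they satisfy the defining requirement at every position past $|s|$. In the third they solve the equation, since $(s,s,s,s)$ and all patterns in $H$ do.
\end{proof}

\section{The coloring poset}
\label{posetsection}

From now on, fix $X$, $\Lambda$ and $n$ as in Theorem~\ref{maintheorem}. This section is purely combinatorial.

\begin{definition}
A set $A\subset X$ is \emph{$\Lambda$-closed} if no hyperedge has exactly one point outside $A$. For such $A$, consider the graph on $X\setminus A$ whose edges are the two-element sets of the form $e\setminus A$ with $e\in\Lambda$. Its connected components are the \emph{$A$-classes}.
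\end{definition}

By redundancy, the $\Lambda$-closure of a countable set is countable. If $A\subset B$ are $\Lambda$-closed and $e\setminus A$ has two elements, then $e\setminus B$ is either empty or equal to $e\setminus A$. Therefore
\begin{equation}
\label{classes}
\text{each $A$-class is contained in $B$ or in a single $B$-class.}
\end{equation}

\begin{definition}
A partial function $f\colon X\to\gw\times\gw$ is \emph{thin} on a set $E$ if $f\res E$ is injective and takes only finitely many values in each column $\{k\}\times\gw$. The poset $P$ consists of the $\Lambda$-colorings with values in $\gw\times\gw$ and with countable $\Lambda$-closed domain. Put $q\leq p$ if $p\subset q$ and $q$ is thin on every $\dom(p)$-class.
\end{definition}

\begin{proposition}
\label{basic}
The relation $\leq$ is a partial order. The union of a countable descending chain is a lower bound of that chain. For each $x\in X$, the conditions defined at $x$ are dense.
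\end{proposition}

\begin{proof}
Let $r\leq q\leq p$. By (\ref{classes}), a $\dom(p)$-class is contained either in $\dom(q)$, where $r$ agrees with $q$, or in a $\dom(q)$-class. In both cases $r$ is thin on it, so $r\leq p$.

The union of a countable descending chain is clearly a condition. Let $p$ be in the chain. A $\dom(p)$-class which meets the domain of the union is, by (\ref{classes}), contained in the domain of some $q\leq p$ in the chain. So the union is thin on it.

Finally, given $p$ and $x$, let $B$ be the $\Lambda$-closure of $\dom(p)\cup\{x\}$. Extend $p$ by an injection of $B\setminus\dom(p)$ into $\gw\times\{0\}$. A hyperedge in $B$ which has a new point has at least two, so this is a coloring. It is evidently below $p$.
\end{proof}

For $\Lambda$-closed sets $A,B,C$, write $A\perp_C B$ if $A\cap B=C$ and any two points of $B$ in the same $A$-class are in the same $C$-class. This relation need not be symmetric.

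\begin{proposition}
\label{amalgamation}
Let $p\in P$ have domain $C$, and let $q_i\leq p$ have domain $A_i$, for $i$ in a nonempty finite set $I$. For $b\subset I$ let $A_b$ be the $\Lambda$-closure of $\bigcup_{i\in b}A_i$. Suppose that $A_b\perp_C A_c$ for all disjoint nonempty $b,c\subset I$ with $|b|\leq n-2$ and $|c|\leq2$. Then the conditions $q_i$ have a common lower bound with domain $A_I$.
\end{proposition}

\begin{proof}
Any two of the sets $A_i$ intersect in $C$, so $f=\bigcup_iq_i$ is a function on $U=\bigcup_iA_i$. Call $b\subset I$ \emph{small} if $1\leq|b|\leq n-2$, and call the $A_b$-classes for small $b$ \emph{relevant}.

First, $f$ is thin on every relevant class $E$. Indeed, if $E$ is an $A_b$-class, any two points of $E\cap U$ belong to $A_c$ for some $c$ disjoint from $b$ with $|c|\leq2$. So $E\cap U$, if nonempty, lies in a single $C$-class. That class meets some $A_i$ and is therefore contained in it by (\ref{classes}). On this class $f$ equals $q_i$, which is thin there since $q_i\leq p$.

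List $A_I\setminus U$ without repetition as $z_0,z_1,\dots$. Each $z_k$ lies in only finitely many relevant classes, so some color in the $k$-th column is not taken by $f$ on any of them. Give $z_k$ such a color. The resulting function $q\supset f$ on $A_I$ is still thin on all relevant classes, in particular on all $A_i$-classes. It remains to check that $q$ is a coloring.

Suppose that $e\subset A_I$ is a monochromatic hyperedge. Then
\begin{equation}
\label{absorb}
\text{if $b$ is small and $|e\cap A_b|\geq n-2$, then $e\subset A_b$.}
\end{equation}
This is because $e\setminus A_b$ cannot be a singleton, and if it were a pair, its two points would be in the same relevant class and have different colors.

As $q$ is injective outside $U$, at least $n-1$ points of $e$ are in $U$. Cover $n-2$ of them by a set $A_b$ with $b$ small. Then $e\subset A_b$ by (\ref{absorb}). Since $A_b\cap A_j=C$ for $j\notin b$, all points of $e\cap U$ lie in the sets $A_i$ with $i\in b$. There are at most $n-2$ of these sets, so one of them, say $A_i$, contains two points of $e$. Now $2\geq n-2$, and (\ref{absorb}) gives $e\subset A_i$. This is impossible, as $q_i$ is a coloring.
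\end{proof}

\section{The preservation theorem}
\label{preservationsection}

Let $\kappa$ be inaccessible, let $N$ be a $\coll(\gw,<\kappa)$-extension of the ground model $V$, and let $W=L(\mathbb{R})^N$ be the Solovay model. An \emph{intermediate model} is a model $V[g]$, where $g\in N$ is generic over $V$ for a poset of size less than $\kappa$. I use the following classical facts; see \cite{solovay} and \cite[Chapter 26]{jech}.

\begin{fact}
\label{solovayfact}
The model $W$ satisfies ZF+DC, and each of its elements is definable in $N$ from ordinals and a real. Every real of $N$ lies in an intermediate model. For every intermediate model $M$:
\begin{enumerate}
\item $N$ contains $M$-generic filters for all posets of size less than $\kappa$ in $M$, and the resulting extensions are intermediate models;
\item every real of $N$ lies in such an extension by $\coll(\gw,\lambda)$, for some $\lambda<\kappa$;
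\item a statement with parameters in $M$ holds in $N$ if and only if it is forced over $M$ by the largest condition of $\coll(\gw,<\kappa)$.
\end{enumerate}
\end{fact}

The Lusin--Novikov theorem \cite[Theorem 18.10]{kechris} says that a Borel set with countable sections is covered by the graphs of countably many Borel functions. So in $V$ there are countably many Borel functions $X^{n-1}\to X$ such that each point of a hyperedge is obtained from the other points by one of them. This is a $\mathbf{\Pi}^1_1$ statement, and it persists to all extensions. Thus $\Lambda$ remains redundant, and $X\cap M$ is $\Lambda$-closed in $N$ for every intermediate model $M$. By analytic absoluteness, the conditions of $P$ in $M$ are conditions in $N$, with the same ordering. Conditions are coded by reals, so $W$ and $N$ have the same poset $P$. Work in $N$ from now on.

\begin{proposition}
\label{independence}
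In an intermediate model $M$, let $T$ be a pattern system of size less than $\kappa$ in which $b$ escapes $c$. Let $H\subset T$ be generic over $M$ and let $C=X\cap M$. If $A\subset M[H_b]$ and $B\subset M[H_c]$ are $\Lambda$-closed sets containing $C$, then $A\perp_C B$.
\end{proposition}

\begin{proof}
Proposition~\ref{limit}, applied to the diagonal of $X$, gives $A\cap B=C$.

Let $x,y\in B$ be distinct points of one $A$-class. There are tuples $u_j\in A^{n-2}$ for $j<k$, and points $x=x_0,x_1,\dots,x_k=y$, such that each $(x_j,x_{j+1},u_j)$ enumerates a hyperedge. For this fixed $k$, the existence of such points $x_j$ is a $K_\gs$ relation between $(u_j)_{j<k}\in X^{(n-2)k}$ and $(x,y)\in X^2$, since it is a projection of a $K_\gs$ subset of a power of $X$. By Proposition~\ref{limit}, the tuples $u_j$ can be replaced with tuples from $C$, possibly changing $x_1,\dots,x_{k-1}$. Since $x\notin C$ and $C$ is $\Lambda$-closed, induction on $j$ shows that none of the new points $x_j$ is in $C$. They form a path showing that $x$ and $y$ are in one $C$-class.
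\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Force with $P$ over $W$. By Proposition~\ref{basic} the poset is $\gs$-closed, so, as $W$ satisfies DC, it preserves DC and adds no reals. The union of the generic filter is a total $\Lambda$-coloring with values in $\gw\times\gw$.

Let $\Sigma$ be one of $\Gamma_{n+1}$, $\Theta_4$, $\Delta(S_\infty)$, and let $Y$ be its space of vertices. Under DC, every partition of $Y$ into countably many sets has a nonmeager piece. It is therefore enough to prove the following: if $p\in P$ forces over $W$ that $\tau\subset Y$ is nonmeager, then some condition below $p$ forces $\tau$ to contain a hyperedge of $\Sigma$.

\medskip\noindent\textbf{The base condition.} Choose an intermediate model $M$ containing an enumeration of $p$ and a real from which, together with ordinals, $\tau$ is definable. After a further collapse of its continuum to $\gw_1$, assume that $M$ satisfies CH. In $M$, use Proposition~\ref{basic} to build a descending $\gw_1$-chain of conditions below $p$ whose domains cover $C=X\cap M$. Let $\bar p\in M$ be its union. The chain is countable in $N$, so there $\bar p$ is a condition below $p$ with domain $C$.

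\medskip\noindent\textbf{One vertex.} The points of $Y$ which are Cohen generic over $M$ form a comeager set. Hence there are such a point $x$ and a condition $q\leq\bar p$ forcing $\check x\in\tau$. By Fact~\ref{solovayfact}(2), $q$ belongs to a $\coll(\gw,\lambda)$-extension of $M[x]$ for some $\lambda<\kappa$. This is an extension of $M$ by the poset $Q$ of blocks with labels in $\lambda$. By Fact~\ref{solovayfact}(3) and the forcing theorem, there are $s\in Q$ and a $Q$-name $\dot q\in M$ with the following property.
\begin{quote}
If $g\subset Q$ is generic over $M$ and $s\in g$, then $\dot q/g$ is a condition below $\bar p$ which forces the union of the blocks in $g$ to belong to $\tau$.
\end{quote}

\noindent\textbf{A hyperedge.} Let $T\in M$ be the pattern system for $\Sigma$ from Section~\ref{examplesection}, and let $H\subset T$ be generic over $M$. The map $w\mapsto s\cat w$ is an isomorphism of $Q$ onto the part of $Q$ below $s$. So the image of $H_{\{i\}}$ generates a generic filter $g_i\in M[H_{\{i\}}]$ containing $s$. By Proposition~\ref{hyperedge}, the points of $Y$ determined by the filters $g_i$ form a hyperedge of $\Sigma$. The condition $q_i=\dot q/g_i\leq\bar p$ forces the $i$-th of these points into $\tau$. It remains to find a common lower bound of the conditions $q_i$.

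\medskip\noindent\textbf{The lower bound.} Let $A_b$ be the $\Lambda$-closure of $\bigcup_{i\in b}\dom(q_i)$. Since $X\cap M[H_b]$ is $\Lambda$-closed, it contains $A_b$. By Proposition~\ref{independence}, $A_b\perp_C A_c$ whenever $b$ escapes $c$.

If $\Sigma$ is $\Gamma_{n+1}$ or $\Theta_4$, then by Example~\ref{gammaexample} or~\ref{thetaexample} this holds for all disjoint nonempty $b,c$ with $|b|\leq n-2$ and $|c|\leq2$. Proposition~\ref{amalgamation}, applied over $\bar p$, gives the lower bound.

If $\Sigma$ is $\Delta(S_\infty)$, apply Proposition~\ref{amalgamation} over $\bar p$ once for each of the three pairs in Example~\ref{deltaexample}. The first application gives a lower bound of $q_0,q_2$ with domain $A_{\{0,2\}}$. The second gives a lower bound of $q_1,q_3$ with domain $A_{\{1,3\}}$. The third gives a common lower bound of these two conditions, which completes the proof.
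\end{proof}

\end{document}
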